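\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HK}{\mathcal{H}_K}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the near-unbiased error bound for kernel distribution regression with two-stage sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

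\begin{document}
\maketitle

\begin{abstract}
In distribution regression, a response is predicted from a probability measure that is usually seen only through a sample. For kernel ridge regression on Hilbertian embeddings, Bachoc, B\'ethune, Gonz\'alez-Sanz and Loubes bounded the effect of this second sampling stage under their near-unbiased condition. We prove their bound with one linear identity and one bias--variance computation. The only analytic input is the inequality $1-t\le e^{-t}\le 1-t+t^2/2$. The resulting bound is stronger, since two of the four original terms disappear. The same computation gives a self-contained proof of their theorem on the minimax rate, with a smaller number of samples per distribution.
\end{abstract}

\noindent\textbf{Keywords:} distribution regression, kernel ridge regression, two-stage sampling.

\section{Introduction}

\subsection{Hilbertian embeddings for distribution regression}

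We study the model
\[
Y_i=f^\star(\mu_i)+\epsilon_i,\qquad \bE[\epsilon_i\mid\mu_i]=0,\qquad i=1,\dots,n,
\]
in which the pairs $(\mu_i,Y_i)$ are i.i.d., each covariate $\mu_i$ is a probability measure, and each response $Y_i$ is real \citep{poczos}. A common way to estimate $f^\star$ is to map every measure $\mu$ to a point $x_\mu$ of a Hilbert space, and then to run kernel ridge regression on these points. Such a map is called a \emph{Hilbertian embedding}. Examples include mean embeddings \citep{smola}, sliced Wasserstein embeddings \citep{meunier} and Sinkhorn potentials \citep{bachoc23}.

\subsection{Two-stage sampling and existing error bounds}

If the measures are known, this procedure gives an estimator $\hat f_n$, whose rates of convergence follow from \citet{caponnetto}. Under \emph{two-stage sampling}, each $\mu_i$ is replaced by the empirical measure of $N$ draws from it, which gives a second estimator $\hat f_{n,N}$. The question is how far apart the two estimators are.

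For a ridge parameter $\lambda$, the arguments of \citet{szabo15,szabo16} and \citet{meunier} bound their distance by a multiple of $1/(\lambda\sqrt N)$. \citet{bachoc25} discovered that the $n$ embedding errors largely cancel when they are independent and nearly unbiased. Their main error bound (Theorem~3.4 there) gains a factor $\sqrt n$ in a wide range of regimes. They deduce from it a number of samples $N$ that suffices for the minimax rate (Theorem~3.11 there).

Their proof starts from a convexity inequality for the empirical risk. It then uses a replace-one stability estimate, a coupling with a second noisy data set, and a Taylor expansion of the functions in the reproducing kernel Hilbert space (RKHS). Their Remark~3.6 reports that the explicit expressions of the estimators had to be set aside to obtain the gain.

\subsection{Contributions and outline}

We show that the explicit expressions suffice. Subtracting the two normal equations bounds $\lambda\|\hat f_{n,N}-\hat f_n\|$ in terms of two averages of independent Hilbert-valued variables. Both averages are made of increments of a feature map of a squared exponential kernel, so a single lemma covers them. The variance of an increment is immediate. Its squared bias is the expectation of four kernel values, whose constant and first-order parts cancel up to the squared bias of the embedding.

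This gives Theorem~\ref{thm:main}, which implies Theorem~3.4 of \citet{bachoc25} for all $n$, $N$ and $\lambda$, under the same assumptions. The complete proof is Appendix~\ref{app:main}.

We then obtain Theorem~\ref{thm:minimax}, which implies their Theorem~3.11 and asks for a strictly smaller order of $N$, always sublinear in $n$. Neither proof uses a lemma of \citet{bachoc25} or an existing learning rate.

\subsection{Organization of the work}

Section~\ref{sec:notation} fixes the setting, and Section~\ref{sec:results} states the two theorems and compares them with the original ones. Section~\ref{sec:applications} returns to specific embeddings, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendices~\ref{app:main} and~\ref{app:minimax}.

\subsection{Overview of related works and origin of the arguments}

The near-unbiased condition, and the idea that it produces cancellation across the $n$ covariates, are due to \citet{bachoc25}. The deterministic step of our proof is the decomposition used by \citet{szabo15,szabo16} and \citet{meunier}, which is recalled in Appendix~A.1 of \citet{bachoc25}. It is closely related to the classical stability bounds for regularized kernel methods \citep[Chapter~5]{steinwart}. Writing a squared mean as an expectation over two independent copies is the usual formula for the maximum mean discrepancy \citep{gretton}. The link between covariance operators and the squared kernel appears, for instance, in \citet{blanchard}. Appendix~\ref{app:minimax} follows the operator method of \citet{caponnetto}. Our contribution is to combine these tools with the elementary estimate of Lemma~\ref{lem:average}.

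Other work on two-stage sampling treats sharper operator decompositions \citep{fang}, stochastic gradient descent \citep{mucke}, general losses and classification \citep{fiedler24,fiedler26}, semi-supervised learning \citep{kim} and random features \citep{wang}. We are not aware of another published proof of the bound of \citet{bachoc25}.

\section{Presentation and notations}\label{sec:notation}

\subsection{Kernel ridge regression on a Hilbert space}

Throughout, $\HH$ is a separable real Hilbert space, and $\HK$ is the RKHS of the kernel
\[
K(u,v)=e^{-\|u-v\|_\HH^2},\qquad u,v\in\HH.
\]
For $u\in\HH$, let $K_u=K(u,\cdot)$, and let $T_u:f\mapsto f(u)K_u=\langle f,K_u\rangle_{\HK}K_u$ be the associated rank-one operator on $\HK$. It is self-adjoint and non-negative. With $\HS$ referring to the Hilbert space of Hilbert--Schmidt operators on $\HK$, we have
\begin{equation}\label{eq:features}
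\langle K_u,K_v\rangle_{\HK}=e^{-\|u-v\|_\HH^2},
\qquad
\langle T_u,T_v\rangle_{\HS}=\langle K_u,K_v\rangle_{\HK}^2=e^{-2\|u-v\|_\HH^2}.
\end{equation}
The operator norm is denoted by $\|\cdot\|_\op$ and is at most $\|\cdot\|_\HS$.

Let $(x_i,Y_i)_{i=1}^n$ be i.i.d.\ in $\HH\times\R$, let $\lambda>0$, and put $Y_{\max,n}=\max_i|Y_i|$. The estimator $\hat f_n$ minimizes
\[
\frac1n\sum_{i=1}^n\bigl(Y_i-f(x_i)\bigr)^2+\lambda\|f\|_{\HK}^2
\]
over $f\in\HK$.

\subsection{Two-stage sampling}

The covariates $x_i$ are observed through noisy versions $x_{N,i}\in\HH$. The estimator $\hat f_{n,N}$ minimizes the same criterion with $x_{N,i}$ in place of $x_i$. Define
\[
L_n=\frac1n\sum_{i=1}^nT_{x_i},\qquad L_{n,N}=\frac1n\sum_{i=1}^nT_{x_{N,i}}.
\]
Setting the gradients of the two quadratic criteria to zero gives the normal equations
\begin{equation}\label{eq:normal}
(L_n+\lambda)\hat f_n=\frac1n\sum_{i=1}^nY_iK_{x_i},
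\qquad
(L_{n,N}+\lambda)\hat f_{n,N}=\frac1n\sum_{i=1}^nY_iK_{x_{N,i}}.
\end{equation}

We fix a $\sigma$-algebra $\cA_n$ for which $(x_i,Y_i)_{i=1}^n$ is measurable, and write $\bE_n=\bE[\,\cdot\mid\cA_n]$. Expectations of Hilbert-valued variables are Bochner integrals. In distribution regression, $x_i=x_{\mu_i}$, the point $x_{N,i}$ is the embedding of the $i$th empirical measure, and $\cA_n$ is generated by $(\mu_i,Y_i)_{i=1}^n$. This interpretation is not needed before Section~\ref{sec:applications}.

\section{Error bounds for kernel ridge regression on Hilbert spaces}\label{sec:results}

\subsection{The near-unbiased condition}

We work under Condition~3.2 of \citet{bachoc25}, which reads as follows.

\begin{condition}[Near-unbiased condition]\label{cond:unbiased}
There are finite constants $(C_s)_{s>0}$, not depending on $n$, $N$ or the data, and decompositions $x_{N,i}-x_i=a_{N,i}+b_{N,i}$ with the following properties. Given $\cA_n$, the pairs $(a_{N,i},b_{N,i})$, $i=1,\dots,n$, are independent. For all $i$, all $s>0$ and all $u\in\HH$,
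\[
\bE_n\|a_{N,i}\|_\HH^s\le\frac{C_s}{N^{s/2}},\qquad
\bE_n\|b_{N,i}\|_\HH^s\le\frac{C_s}{N^{s}},\qquad
\bE_n\langle u,a_{N,i}\rangle_\HH=0.
\]
\end{condition}

Only $s=1$ and $s=4$ will be used. We set
\[
\kappa=C_1+4C_4^{1/2}+2C_4^{1/4},\qquad
\rho_{n,N}=\frac1N+\frac1{\sqrt{nN}}.
\]

\subsection{Error bound on $\hat f_n-\hat f_{n,N}$}\label{sec:bound}

\begin{theorem}\label{thm:main}
Under Condition~\ref{cond:unbiased}, for all $n,N\ge1$ and $\lambda>0$, almost surely,
\[
\sqrt{\bE_n\|\hat f_n-\hat f_{n,N}\|_{\HK}^2}
\le
\frac{3\kappa\bigl(Y_{\max,n}+2\|\hat f_n\|_{\HK}\bigr)}{\lambda}
\left(\frac1N+\frac1{\sqrt{nN}}\right).
\]
\end{theorem}

Squaring and taking expectations gives the next statement. It is Corollary~3.5 of \citet{bachoc25} without the restriction $1/\lambda=\cO(\sqrt N)$.

\begin{corollary}
Suppose that Condition~\ref{cond:unbiased} holds, that $n=\cO(N)$, and that $\bE Y_{\max,n}^2$ and $\bE\|\hat f_n\|_{\HK}^2$ stay bounded. Then
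\[
\sqrt{\bE\|\hat f_n-\hat f_{n,N}\|_{\HK}^2}=\cO\left(\frac1{\lambda\sqrt{nN}}\right).
\]
\end{corollary}

\begin{remark}[Comparison with the original result and proof]
Theorem~3.4 of \citet{bachoc25} bounds the left-hand side in Theorem~\ref{thm:main} by
\[
c^{(1)}\bigl(Y_{\max,n}+\|\hat f_n\|_{\HK}\bigr)
\left[
\frac1{\lambda N}+\frac1{\lambda\sqrt{nN}}
+\left(1+\frac{\sqrt N}{\sqrt n}\right)^{-1}
\left(\frac1{\lambda n}+\frac1{\lambda^2n\sqrt N}\right)
\right],
\]
for a deterministic constant $c^{(1)}$ that does not depend on $n$, $N$, $\lambda$ or the data. Theorem~\ref{thm:main} gives this with $c^{(1)}=6\kappa$, and shows that the last two terms can be deleted.

The original proof evaluates $\hat f_n-\hat f_{n,N}$ at the noisy covariates. The summands so obtained are dependent, because $\hat f_{n,N}$ involves all these covariates. The coupling and the stability estimate serve to remove this dependence, and they produce the two extra terms. In our identity \eqref{eq:identity}, the right-hand side contains $\hat f_n$ but not $\hat f_{n,N}$. It is therefore already an average of conditionally independent terms.
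\end{remark}

\subsection{Reaching the minimax rate for $f^\star-\hat f_{n,N}$}\label{sec:minimax}

Let $\cL$ be the law of $x_1$, and let $T=\bE T_{x_1}$. This operator is non-negative with trace one, and $\int f^2\,d\cL=\langle f,Tf\rangle_{\HK}$ for $f\in\HK$. The following is the well-specified setting of \citet{caponnetto}, as adopted in Condition~3.10 of \citet{bachoc25}.

\begin{condition}\label{cond:source}
We have $\bE[Y_1\mid x_1]=f^\star(x_1)$, where $f^\star=T^{(c-1)/2}g$ for some $g\in\HK$ and $c\in(1,2]$. The positive eigenvalues $\tau_1\ge\tau_2\ge\cdots$ of $T$ satisfy $\tau_\ell\asymp\ell^{-b}$ for some $b>1$.
\end{condition}

The minimax rate associated with this condition is $n^{-bc/(2(bc+1))}$ \citep{caponnetto}.

\begin{theorem}\label{thm:minimax}
Suppose that Conditions~\ref{cond:unbiased} and~\ref{cond:source} hold, and that $|Y_1|\le Y_{\max}$ almost surely for a constant $Y_{\max}$. Let $n\to\infty$, with
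\[
\lambda\asymp n^{-\frac b{bc+1}},\qquad N\gtrsim n^{a_\star},\qquad a_\star=\frac{b(c+1)}{2(bc+1)}.
\]
Then
\[
\sqrt{\int_\HH\bigl(f^\star-\hat f_{n,N}\bigr)^2\,d\cL}=\OP\left(n^{-\frac{bc}{2(bc+1)}}\right).
\]
\end{theorem}

\begin{remark}[Comparison of the sample sizes]
Theorem~3.11 of \citet{bachoc25} has the same conclusion, and the same assumptions except that it requires $N\gtrsim n^a$. There, $a$ is a maximum of two or three quantities, depending on $(b,c)$. In both cases one of them is $b(c+2)/(2(bc+1))$, so that $a>a_\star$. Hence Theorem~\ref{thm:minimax} implies that result. Moreover, $a_\star<1$ for all admissible $(b,c)$, whereas $a>1$ when $b(1-c/2)>3/4$.
\end{remark}

\section{Applications to Hilbertian embeddings for distribution regression}\label{sec:applications}

Section~4 of \citet{bachoc25} checks Condition~\ref{cond:unbiased} for three embeddings of measures on a compact subset of $\R^d$. These are the Sinkhorn embedding, the mean embedding with a continuous kernel, and the sliced Wasserstein embedding under a regularity assumption on the quantile functions. Inserting Theorem~\ref{thm:minimax} in place of their Theorem~3.11 lowers the exponent from $a$ to $a_\star$ in each of their Corollaries~4.2, 4.4 and~4.9.

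For mean embeddings and the kernel $K$, the requirement of \citet{szabo16} is $N\gtrsim n^{2a_\star}$, up to a logarithmic factor that \citet{fang} removed. For $b=2$ and $c=3/2$, the sufficient order of $N$ is thus $n^{5/4}$ in these two works, $n^{7/8}$ in \citet{bachoc25}, and $n^{5/8}$ here.

\section{Conclusion}\label{sec:conclusion}

The gain from near-unbiased embeddings can be read directly from the normal equations. It is enough to compute the second moments of two averages, instead of bounding each average by the average of the norms.

We have not revisited the supremum norm refinement of \citet[Theorem~3.8]{bachoc25}, which is a separate statement. We also leave open whether an exponent smaller than $a_\star$ suffices in Theorem~\ref{thm:minimax}.

\appendix

\section{Proofs for Section~\ref{sec:bound}}\label{app:main}

\subsection{Preliminary lemma}

\begin{lemma}\label{lem:average}
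Let $\gamma\ge1$, and let $\Phi$ map $\HH$ into a real Hilbert space $\cG$, with $\langle\Phi(u),\Phi(v)\rangle_\cG=e^{-\gamma\|u-v\|_\HH^2}$. Fix $x_1,\dots,x_n\in\HH$ and $w_1,\dots,w_n\in[-w,w]$. Let $h_1,\dots,h_n$ be independent random elements of $\HH$ with $\|\bE h_i\|_\HH\le\beta$ and $\bE\|h_i\|_\HH^4\le\sigma^4$. Then $D_i=\Phi(x_i+h_i)-\Phi(x_i)$ satisfies
\[
\sqrt{\bE\biggl\|\frac1n\sum_{i=1}^nw_iD_i\biggr\|_\cG^2}
\le3\gamma w\left(\beta+\sigma^2+\frac\sigma{\sqrt n}\right).
\]
\end{lemma}

\begin{proof}
We omit the subscripts of the norms. The map $\Phi$ is bounded and continuous, so $\bE D_i$ exists. We use $1-t\le e^{-t}\le1-t+t^2/2$ for $t\ge0$. First,
\[
\bE\|D_i\|^2=2\,\bE\bigl[1-e^{-\gamma\|h_i\|^2}\bigr]\le2\gamma\,\bE\|h_i\|^2\le2\gamma\sigma^2.
\]
Next, let $h_i'$ be an independent copy of $h_i$, and put $D_i'=\Phi(x_i+h_i')-\Phi(x_i)$. Then
\begin{align*}
\langle D_i,D_i'\rangle
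&=e^{-\gamma\|h_i-h_i'\|^2}-e^{-\gamma\|h_i\|^2}-e^{-\gamma\|h_i'\|^2}+1\\
&\le\gamma\bigl(\|h_i\|^2+\|h_i'\|^2-\|h_i-h_i'\|^2\bigr)+\frac{\gamma^2}2\|h_i-h_i'\|^4\\
&=2\gamma\langle h_i,h_i'\rangle+\frac{\gamma^2}2\|h_i-h_i'\|^4.
\end{align*}
Since $\bE\langle h_i,h_i'\rangle=\|\bE h_i\|^2$ and $\bE\|h_i-h_i'\|^4\le(2\sigma)^4$, it follows that
\[
\|\bE D_i\|^2=\bE\langle D_i,D_i'\rangle\le2\gamma\beta^2+8\gamma^2\sigma^4.
\]
Finally, the $D_i$ are independent, so
\begin{align*}
\bE\biggl\|\frac1n\sum_{i=1}^nw_iD_i\biggr\|^2
&=\biggl\|\frac1n\sum_{i=1}^nw_i\,\bE D_i\biggr\|^2+\frac1{n^2}\sum_{i=1}^nw_i^2\,\bE\|D_i-\bE D_i\|^2\\
&\le w^2\left(2\gamma\beta^2+8\gamma^2\sigma^4+\frac{2\gamma\sigma^2}n\right).
\end{align*}
As $\gamma\ge1$, this is at most $9\gamma^2w^2(\beta+\sigma^2+\sigma/\sqrt n)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set
\[
U=\frac1n\sum_{i=1}^nY_i\bigl(K_{x_{N,i}}-K_{x_i}\bigr),
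\qquad
V=L_{n,N}-L_n=\frac1n\sum_{i=1}^n\bigl(T_{x_{N,i}}-T_{x_i}\bigr).
\]
Subtracting the equations in \eqref{eq:normal} gives
\begin{equation}\label{eq:identity}
(L_{n,N}+\lambda)(\hat f_{n,N}-\hat f_n)=U-V\hat f_n.
\end{equation}
The operator $L_{n,N}$ is non-negative, and therefore
\begin{equation}\label{eq:deterministic}
\lambda\|\hat f_{n,N}-\hat f_n\|_{\HK}\le\|U\|_{\HK}+\|V\|_\HS\,\|\hat f_n\|_{\HK}.
\end{equation}

Now condition on $\cA_n$, which fixes the $x_i$, the $Y_i$ and $\hat f_n$. By Condition~\ref{cond:unbiased}, the errors $h_i=x_{N,i}-x_i$ are independent, with
\[
\|\bE_nh_i\|_\HH=\|\bE_nb_{N,i}\|_\HH\le\frac{C_1}N=:\beta,
\qquad
\bigl(\bE_n\|h_i\|_\HH^4\bigr)^{1/4}\le\frac{2C_4^{1/4}}{\sqrt N}=:\sigma.
\]
These values satisfy $\beta+\sigma^2+\sigma/\sqrt n\le\kappa\rho_{n,N}$. In view of \eqref{eq:features}, Lemma~\ref{lem:average} applies to $U$ with $\Phi(u)=K_u$, $\gamma=1$ and $w_i=Y_i$. It applies to $V$ with $\Phi(u)=T_u$, $\gamma=2$ and $w_i=1$. Thus
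\begin{equation}\label{eq:UV}
\sqrt{\bE_n\|U\|_{\HK}^2}\le3\kappa Y_{\max,n}\,\rho_{n,N},
\qquad
\sqrt{\bE_n\|V\|_\HS^2}\le6\kappa\,\rho_{n,N}.
\end{equation}
The theorem follows from \eqref{eq:deterministic}, \eqref{eq:UV} and Minkowski's inequality. \qed

\section{Proofs for Section~\ref{sec:minimax}}\label{app:minimax}

\subsection{Proof of Theorem~\ref{thm:minimax}}

Norms without a subscript are those of $\HK$. Let $A=T+\lambda$, so that $\|A^{-1/2}\|_\op\le\lambda^{-1/2}$ and $\int f^2\,d\cL\le\|A^{1/2}f\|^2$. Since $\lambda^{c/2}\asymp n^{-bc/(2(bc+1))}$, it is enough to prove that
\begin{equation}\label{eq:goal}
\|A^{1/2}(\hat f_{n,N}-f^\star)\|=\OP(\lambda^{c/2}).
\end{equation}

\paragraph{Orders of magnitude.}
The assumptions give $n\asymp\lambda^{-c-1/b}$ and $N\gtrsim\lambda^{-(c+1)/2}$. Because $c>1$, we also have $n\gtrsim\lambda^{-(c+1)/2}$. Hence $\rho_{n,N}=\cO(\lambda^{(c+1)/2})$, and \eqref{eq:UV} with Markov's inequality gives
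\begin{equation}\label{eq:UVrate}
\|U\|+\|V\|_\HS=\OP(\lambda^{(c+1)/2}).
\end{equation}
Splitting the sum below at $\ell=\lambda^{-1/b}$, we get
\[
\cN(\lambda):=\bE\|A^{-1/2}K_{x_1}\|^2=\operatorname{tr}(A^{-1}T)=\sum_{\ell\ge1}\frac{\tau_\ell}{\tau_\ell+\lambda}=\cO(\lambda^{-1/b}).
\]
In particular, $\cN(\lambda)/n=\cO(\lambda^c)$.

\paragraph{The linear equation.}
Let $W=\frac1n\sum_{i=1}^n(Y_i-f^\star(x_i))K_{x_i}$. The second equation in \eqref{eq:normal} yields
\[
(L_{n,N}+\lambda)(\hat f_{n,N}-f^\star)=U-Vf^\star+W-\lambda f^\star.
\]
With $\Gamma=A^{-1/2}(L_{n,N}-T)A^{-1/2}$, this becomes
\begin{equation}\label{eq:preconditioned}
(I+\Gamma)A^{1/2}(\hat f_{n,N}-f^\star)=A^{-1/2}(U-Vf^\star)+A^{-1/2}W-\lambda A^{-1/2}f^\star.
\end{equation}

\paragraph{Bounding the right-hand side.}
The first term has norm $\OP(\lambda^{c/2})$ by \eqref{eq:UVrate}. The second is an average of centered i.i.d.\ variables, and $\operatorname{Var}(Y_1\mid x_1)\le Y_{\max}^2$, so
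\[
\bE\|A^{-1/2}W\|^2\le\frac{Y_{\max}^2\,\cN(\lambda)}n=\cO(\lambda^c).
\]
For the third, $1<c\le2$ gives $t^{(c-1)/2}(t+\lambda)^{-1/2}\le(t+\lambda)^{(c-2)/2}\le\lambda^{(c-2)/2}$ for all $t\ge0$. By the spectral theorem,
\[
\lambda\|A^{-1/2}f^\star\|=\lambda\|A^{-1/2}T^{(c-1)/2}g\|\le\lambda^{c/2}\|g\|.
\]
The right-hand side of \eqref{eq:preconditioned} therefore has norm $\OP(\lambda^{c/2})$.

\paragraph{Completing the proof.}
We have $\Gamma=A^{-1/2}VA^{-1/2}+\Gamma_0$, where $\Gamma_0=A^{-1/2}(L_n-T)A^{-1/2}$ is the centered average of the i.i.d.\ rank-one operators $A^{-1/2}T_{x_i}A^{-1/2}$. The $i$th of these has Hilbert--Schmidt norm $\|A^{-1/2}K_{x_i}\|^2\le1/\lambda$. Hence
\[
\bE\|\Gamma_0\|_\HS^2\le\frac1n\,\bE\|A^{-1/2}K_{x_1}\|^4\le\frac{\cN(\lambda)}{n\lambda}=\cO(\lambda^{c-1}).
\]
Together with \eqref{eq:UVrate}, this gives
\[
\|\Gamma\|_\op\le\frac{\|V\|_\HS}\lambda+\|\Gamma_0\|_\HS=\OP(\lambda^{(c-1)/2}).
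\]
Since $c>1$, the event $\|\Gamma\|_\op\le1/2$ has probability tending to one. On this event, $\|A^{1/2}(\hat f_{n,N}-f^\star)\|$ is at most twice the norm of the right-hand side of \eqref{eq:preconditioned}. This proves \eqref{eq:goal}. \qed

\end{document}
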